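\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\Large Multicolor Size-Ramsey Number of Degenerate Graphs:\\ A Characterization of o-Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-color size-Ramsey number $\hat R(H,r)$ of a graph $H$ is at most $\binom{R(H,r)}{2}$, where $R(H,r)$ is its Ramsey number. Erd\H{o}s, Faudree, Rousseau and Schelp called a sequence of graphs an o-sequence if the ratio of these two quantities tends to zero. Paths, cycles and, more generally, graphs of bounded degree are known to form o-sequences.

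\noindent
In this paper, we determine all o-sequences of bounded degeneracy. Let $\mu(H)$ be the maximum degree of $H$ or, if this is smaller, the least size of a color class in a proper $2$-coloring of $H$. We prove that every $d$-degenerate graph $H$ on $n$ vertices satisfies
$\frac12\mu(H)^2\le \hat R(H,r)\le Cn^2(\mu(H)/n)^{c}$,
where $C,c>0$ depend only on $d$ and $r$. Hence such graphs form an o-sequence if and only if $\mu(H)=o(n)$. The main step extends Lee's theorem (the Burr--Erd\H{o}s conjecture) to the random graph $G(Cn,p)$, with $C$ independent of $p$ and with an essentially optimal condition on the maximum degree.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $G$ and $H$ be graphs and let $r\ge2$ be an integer. The notation $G\longrightarrow(H)_r$ means that some color class contains a copy of $H$, no matter how the edges of $G$ are colored with $r$ colors. The least possible number of vertices of such a graph $G$ is the \textit{Ramsey number} $R(H,r)$, and the least possible number of edges is the \textit{size-Ramsey number} $\hat R(H,r)$. Taking $G$ to be complete gives
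\begin{equation}\label{trivial}
\hat R(H,r)\le\binom{R(H,r)}{2}.
\end{equation}
Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS} introduced the size-Ramsey number in 1978, together with the following name for the graphs on which \eqref{trivial} is wasteful.
\begin{definition}
A sequence of graphs $(H_n)$ is an \textit{o-sequence} (for $r$ colors) if
\[
\hat R(H_n,r)=o\left(\binom{R(H_n,r)}{2}\right)\quad\text{as } n\to\infty.
\]
\end{definition}
It is shown in \cite{EFRS} that \eqref{trivial} is an equality for complete graphs, and that $(K_{m,n})$ is an o-sequence for every fixed $m$. Recall that a graph is \textit{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. Bounded degeneracy has been the standard notion of sparseness in Ramsey theory since Burr and Erd\H{o}s \cite{BE} conjectured that it forces the Ramsey number to be linear in the number of vertices. After almost linear bounds of Kostochka and Sudakov \cite{KS} and of Fox and Sudakov \cite{FS2}, this conjecture was proved by Lee \cite{Lee}. So the right-hand side of \eqref{trivial} is quadratic for these graphs, and we arrive at the following question.
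\begin{question}\label{Q}
Which sequences of graphs of bounded degeneracy are o-sequences?
\end{question}
Much of the work on size-Ramsey numbers deals with special cases of Question~\ref{Q}. Beck \cite{Beck1} settled the case of paths by showing that $\hat R(P_n,2)$ is linear in $n$, and Haxell, Kohayakawa and \L uczak \cite{HKL} proved a linear bound for cycles. Javadi and Miralaei \cite{JM} showed that for long cycles the constant is polynomial in $r$ when the length is even and at least exponential in $r$ when it is odd (see \cite{BDS,WW} for sharper bounds). Dellamonica \cite{Del} determined the size-Ramsey number of every tree up to a constant factor.

For general graphs of bounded degree, the size-Ramsey number need not be linear, as R\"odl and Szemer\'edi \cite{RS} discovered. Nevertheless, Kohayakawa, R\"odl, Schacht and Szemer\'edi \cite{KRSS} proved the upper bound $n^{2-1/\Delta+o(1)}$ for $n$-vertex graphs of maximum degree $\Delta$, so these graphs form o-sequences. Allen and B\"ottcher \cite{AB} obtained $n^{2-1/d+o(1)}$ when the graph is also $d$-degenerate. Recently, Campos, Dahia, Marciano and Mota \cite{CDMM} improved the exponent for every $\Delta\ge4$ using containers. In these three results $\Delta$ is a constant, whereas a degenerate graph may have vertices of every degree up to $n-1$.

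In this paper, we answer Question~\ref{Q} completely. For a bipartite graph $H$, let $\beta(H)$ be the least size of a color class in a proper $2$-coloring of $H$, and let $\beta(H)=\infty$ if $H$ is not bipartite. Put
\[
\mu(H)=\min\{\Delta(H),\beta(H)\}.
\]
We prove (Theorem~\ref{main}) that for all $d$ and $r$ there are $C,c>0$ such that every $d$-degenerate graph $H$ on $n$ vertices satisfies
\[
\frac12\left(\frac{\mu(H)}{n}\right)^2\le\frac{\hat R(H,r)}{n^2}\le C\left(\frac{\mu(H)}{n}\right)^{c}.
\]
Consequently, a sequence $(H_n)$ of bounded degeneracy is an o-sequence if and only if $\mu(H_n)=o(|H_n|)$. In particular, the answer does not depend on the number of colors.

The upper bound rests on a version of Lee's theorem for random graphs (Theorem~\ref{random}). For all $d$, $r$ and $\epsilon>0$ there are $C,c>0$ such that, if $p\ge n^{-c}$, then with high probability every $r$-edge coloring of $G(Cn,p)$ has a color class containing all $d$-degenerate graphs on $n$ vertices with maximum degree at most $p^{d+\epsilon}n$. Lee's theorem is the case $p=1$. The exponent $d$ cannot be lowered, because any $d$ vertices of $G(Cn,p)$ have only $O(p^dn)$ common neighbors. Since $\mu(H)/n$ may tend to zero arbitrarily slowly, it is essential for Question~\ref{Q} that we lose no factor growing with $n$.

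Our constant $c$ is small, and for graphs of bounded degree the bounds of \cite{AB,CDMM} are better. We also leave open the characterization of o-sequences of unbounded degeneracy.

The proof builds on Lee's method \cite{Lee}, which combines dependent random choice with a random greedy embedding and controls moments of the reciprocal sizes of the candidate sets. We obtain all target sets from one random complete multipartite graph, much as Chen and Lin \cite{CL} obtain them from one random clique (see also \cite{DS}). In a graph of density $p$, however, dependent random choice keeps only a fraction $p^{t}$ of the vertices for some large $t$, and this costs more edges than the sparseness saves. We therefore pay this price only for the few vertices of large degree. For the other vertices we carry out dependent random choice in a dense model of the color class, and we return to the true graph during the embedding. The two choices are made jointly, so that the edges between the two kinds of vertices can be embedded as well.

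\subsection{Conventions and Notations}
For a graph $G$, we write $|G|$, $e(G)$ and $\Delta(G)$ for its number of vertices, its number of edges and its maximum degree. Graphs whose size-Ramsey number is considered have at least one edge. The vertices of a $d$-degenerate graph can be ordered so that each has at most $d$ earlier neighbors. Thus such a graph is $(d+1)$-colorable, and any $m$ of its vertices span at most $dm$ edges. As in \cite{JM}, we write $G\longrightarrow_\gamma H$ if every subgraph of $G$ with at least $\gamma e(G)$ edges contains $H$. The binomial random graph is denoted by $G(N,p)$, and whp means with probability tending to $1$.

We put $[q]=\{1,\dots,q\}$ and write $\one_X$ for the indicator of $X$. The symbol $\E$ with a subscript, as in $\E_{y\in U}$, denotes a uniform average. The \textit{density} of $X$ in $U$ is $|X\cap U|/|U|$. If $g$ is a function of two vertices and $X$ is a set or a tuple of vertices, then
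\[
g(X,y)=\prod_{x\in X}g(x,y).
\]
Finally, $\one_G(x,y)$ equals $1$ if $xy$ is an edge of $G$, and $0$ otherwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tools}
Here we collect what we need about random graphs and degenerate graphs. We use a single concentration inequality.

\begin{theorem}[Hoeffding's inequality \cite{Hoe}]\label{hoeffding}
Let $X$ be the average of $m$ independent random variables, each taking its values in an interval of length $b$. Then, for every $\eta>0$,
\[
\PP\big(|X-\E X|>\eta\big)\le2\exp(-2\eta^2m/b^2).
\]
\end{theorem}

The next lemma says that every edge coloring of a random graph resembles an edge coloring of the complete graph. It is a dense model theorem of the kind found in \cite{CG,Gow,RTTV}, and it follows from the duality argument used there. Since we need a polynomially small error, we give a proof in Appendix~\ref{app}.

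\begin{lemma}\label{model}
Let $K$ and $r$ be positive integers and suppose that $p^{-K}\le N^{1/100}$. Then whp the graph $G=G(N,p)$, with vertex set $V$, has the following properties.
\begin{enumerate}
\item Put $g=\one_G/p$. For every set $X$ of at most $K$ vertices,
\[
\big|\E_{y\in V}\,g(X,y)-1\big|\le N^{-1/4}.
\]
\item For every $r$-edge coloring of $G$, with color classes $F_1,\dots,F_r$, there is an $r$-edge coloring of the complete graph on $V$, with color classes $W_1,\dots,W_r$, such that for all $\ell\in[r]$ and $X,Y\subseteq V$,
\[
\Big|\E_{x,y\in V}\big(p^{-1}\one_{F_\ell}(x,y)-\one_{W_\ell}(x,y)\big)\one_X(x)\one_Y(y)\Big|\le N^{-1/20}.
\]
\end{enumerate}
\end{lemma}

We shall embed the vertices of large degree first. The following lemma shows that this hardly disturbs a degeneracy ordering.

\begin{lemma}\label{order}
Let $H$ be a $d$-degenerate graph on $n$ vertices and let $D>0$. There are a set $S\subseteq V(H)$ and an ordering of $V(H)$ in which $S$ comes first, such that
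\begin{enumerate}
\item $|S|\le4dn/D$, and every vertex outside $S$ has degree at most $D$;
\item every vertex has at most $3d$ earlier neighbors;
\item at most $d|S|$ vertices have more than $d$ earlier neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_0$ be the set of vertices of degree greater than $D$, so that $|S_0|\le2dn/D$. Start with $S=S_0$. As long as some vertex outside $S$ has at least $2d$ neighbors in $S$, add it to $S$. After $m$ steps, $S$ spans at least $2dm$ edges and at most $d(|S_0|+m)$ edges. Hence $m\le|S_0|$, and Property~1 follows.

Take an ordering in which every vertex has at most $d$ earlier neighbors, and move $S$ to the front, keeping the order inside $S$ and outside $S$. A vertex of $S$ gains no earlier neighbor, and any other vertex gains fewer than $2d$. A vertex gains an earlier neighbor only if it was originally an earlier neighbor of a vertex of $S$, and there are at most $d|S|$ such vertices.
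\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embedding degenerate graphs}\label{sec:embed}
In this section, we prove an embedding theorem which applies both to random graphs and to unbalanced complete bipartite graphs. Throughout the section we fix integers $d\ge1$ and $q\ge2$ and real numbers $0<\epsilon,\rho\le1$. We let $N$ be sufficiently large in terms of these, and we set
\begin{equation}\label{constants}
k=3d,\quad s=\lceil10d/\epsilon\rceil,\quad t=200(k+1)s,\quad K=(2qt)^2,\quad\Theta=N^{1/(200s)}.
\end{equation}
Note that none of these depends on $\rho$. The constants $C_0,C_1,\dots$ and those implicit in $O(\cdot)$ depend only on $d,q,\epsilon$ and $\rho$. In particular, they do not depend on the density $p$ below.

\begin{definition}\label{frame}
Let $0<p\le1$ satisfy $p^{-K}\le\Theta$. A \textit{frame} consists of three graphs $F$, $G$ and $W$ with $F\subseteq G$ on a set $V$ of at most $N$ vertices, and subsets $V_1,\dots,V_q$ of $V$ of size at least $N/\Theta$, any two of which are equal or disjoint. Writing $f=\one_F/p$, $g=\one_G/p$, $w=\one_W$ and $V_{-i}=\bigcup_{j\ne i}V_j$, we require the following.
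\begin{itemize}
\item[(F1)] For every $i$ and every $X\subseteq V_{-i}$ with $|X|\le K$,
\[
\big|\E_{y\in V_i}\,g(X,y)-1\big|\le N^{-1/4}.
\]
\item[(F2)] For all $i\ne j$ and all $X\subseteq V_i$, $Y\subseteq V_j$,
\[
\big|\E_{x\in V_i,\,y\in V_j}(f(x,y)-w(x,y))\one_X(x)\one_Y(y)\big|\le N^{-1/20}.
\]
\item[(F3)] Choose $2t$ vertices from $V_i$ for each $i\in[q]$, all uniformly and independently. With probability at least $\rho$, any two vertices chosen for different indices are adjacent in $W$.
\end{itemize}
The frame is \textit{complete} if $g=1$ on $V_i\times V_j$ for all $i\ne j$.
\end{definition}

Here $G$ is the host graph, $F$ is a color class and $W$ is its dense model. A function with values in $[0,1]$ is a convex combination of indicators, so (F2) remains true when $\one_X$ and $\one_Y$ are replaced by such functions. For the rest of the section we fix a frame. We first show that most common neighborhoods in $G$ sample a given function fairly.

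\begin{lemma}\label{sampling}
Let $i\in[q]$, $h:V_i\to[0,1]$, $\eta\ge N^{-1/10}$ and $m\le k$. Call a set $X\subseteq V_{-i}$ of size at most $m$ \emph{heavy} if
\[
\E_{y\in V_i}\,h(y)g(X,y)>\E_{y\in V_i}\,h(y)+\eta.
\]
Then some set of at most $4mp^{-m}\eta^{-2}\,\E_{y\in V_i}h(y)$ vertices meets every heavy set.
\end{lemma}
\begin{proof}
The empty set is not heavy. Let $X_1,\dots,X_b$ be a maximal family of pairwise disjoint heavy sets, and put $\psi_a=g(X_a,\cdot)-1$ and $\alpha=\E_yh(y)$. By (F1), we have $\E_y\psi_a^2\le2p^{-m}$, and $\E_y\psi_a\psi_{a'}\le3N^{-1/4}\le\eta^2/2$ for $a\ne a'$. Since $\E_yh^2\le\alpha\le1$, the Cauchy--Schwarz inequality gives
\[
b^2\eta^2\le\Big(\E_y\,h\sum_a\psi_a\Big)^2\le2\alpha bp^{-m}+b^2\eta^2/2.
\]
Thus $b\le4\alpha p^{-m}\eta^{-2}$, and $X_1\cup\dots\cup X_b$ is the required set.
\end{proof}

We now turn to dependent random choice. A \textit{system of anchors} consists of $t$-tuples $A_i,B_i\in V_i^t$, $i\in[q]$, whose $2qt$ entries are all distinct. Write $A_{-i}$ for the entries of the tuples $A_j$ with $j\ne i$, and define $B_{-i}$ likewise. For $y\in V_i$, put
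\[
\omega_i^0(y)=w(A_{-i},y)\qquad\text{and}\qquad\omega_i^1(y)=f(A_{-i},y)f(B_{-i},y).
\]
The vertices of the set $S$ of Lemma~\ref{order} will be embedded in the supports of the functions $\omega_i^1$, and all other vertices in the supports of the functions $\omega_i^0$.

A \textit{pattern} $P$ describes a vertex together with its earlier neighbors. It consists of an integer $0\le m\le k$, indices $i,i_1,\dots,i_m\in[q]$, types $\tau,\tau_1,\dots,\tau_m\in\{0,1\}$ and a graph $\Gamma$ on $[m]$. We require that $i_a\ne i$ and $\tau_a\ge\tau$ for all $a$, and that $i_a\ne i_b$ for all $ab\in E(\Gamma)$. For $x=(x_1,\dots,x_m)\in V_{i_1}\times\dots\times V_{i_m}$, define
\begin{align*}
\lambda_P(x)&=\E_{y\in V_i}\ \omega_i^\tau(y)\prod_{a:\,\tau_a=1}f(x_a,y)\prod_{a:\,\tau_a=0}w(x_a,y),\\
\nu_P(x)&=\prod_{a=1}^m\omega_{i_a}^{\tau_a}(x_a)\prod_{ab\in E(\Gamma)}g(x_a,x_b).
\end{align*}
Call $x$ \textit{admissible} if its entries are distinct, none of them is an anchor, and $\nu_P(x)>0$.

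\begin{lemma}\label{anchors}
There is a system of anchors such that, for every pattern $P$,
\begin{enumerate}
\item $1/\Theta\le\lambda_P(x)\le2$ for every admissible $x$;
\item $\E_x\,\nu_P(x)\lambda_P(x)^{-t}\le C_1$, where inadmissible $x$ contribute zero.
\end{enumerate}
\end{lemma}
\begin{proof}
For arbitrary tuples $A=(A_i)$ and $B=(B_i)$, form a product with one factor for each pair of entries with different indices. The factor is $w$ if both entries belong to $A$, and $f$ otherwise. Let $\pi(A,B)$ be this product if all entries are distinct, and $0$ if not. We claim that
\begin{equation}\label{count}
\E_{A,B}\,\pi(A,B)\ge\rho/2.
\end{equation}
The product has at most $K$ factors, so it is at most $\Theta$. Hence dropping the condition of distinctness changes its average by $O(\Theta^2/N)$. Now replace the factors $f$ by $w$, one at a time. When $f(x,y)$ is replaced and all variables except $x$ and $y$ are fixed, the other factors form a function of $x$ times a function of $y$. By (F2), each replacement changes the average by at most $\Theta N^{-1/20}$. The final average is at least $\rho$ by (F3), and \eqref{count} follows.

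Fix a pattern $P$, and suppose that $\pi(A,B)>0$ and $x$ is admissible. Then $\lambda_P(x)>0$. Indeed, every $y\in A_i$ contributes a positive term if $\tau=0$, and every $y\in B_i$ does so if $\tau=1$. We show that
\begin{equation}\label{IP}
\E_{A,B,x}\ \pi(A,B)\,\nu_P(x)\,\lambda_P(x)^{-t}\le4,
\end{equation}
where only the terms with $\pi(A,B)>0$ and $x$ admissible are included.

We use the following consequence of (F1). Consider a product of factors $g$ along the edges of a graph on at most $K$ variables, in which adjacent variables have different indices, restricted to distinct values of the variables. Averaging over one variable and deleting the factors that involve it costs a factor of at most $1+N^{-1/4}$. So any set of variables can be removed at the total cost of a factor $2$.

\medskip\noindent
\textbf{Case 1.} $\tau=1$.

Here all $\tau_a$ equal $1$, and $\lambda_P(x)$ does not depend on $B_i$. The factors of $\pi\nu_P$ that involve a given entry $y$ of $B_i$ multiply to $\omega_i^1(y)\prod_af(x_a,y)$. Therefore averaging over $B_i$ gives at most $\lambda_P(x)^t$, which cancels $\lambda_P(x)^{-t}$. In what remains we use $w\le1$ and $f\le g$, and remove all variables. This gives the bound $2$.

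\medskip\noindent
\textbf{Case 2.} $\tau=0$.

Here $\lambda_P(x)$ depends on neither $B$ nor $A_i$. First bound by $g$ every factor that involves $B$, and remove the variables of $B$. The remaining factors that involve a given entry $y$ of $A_i$ multiply to the expression averaged in the definition of $\lambda_P(x)$. So averaging over $A_i$ cancels $\lambda_P(x)^{-t}$, and we finish as in Case~1. This gives the bound $4$ and proves \eqref{IP}.

\medskip
The number of patterns is $O(1)$. Summing \eqref{IP} over all patterns and comparing with \eqref{count}, we find $A$ and $B$ with $\pi(A,B)>0$ for which Property~2 holds. An admissible $x$ has $\nu_P(x)\ge1$, so Property~2 yields $\lambda_P(x)^{-t}\le C_1N^k\le N^{k+1}=\Theta^t$. The bound $\lambda_P(x)\le2$ follows from (F1).
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{embed}
There is a constant $C_0$ for which the following holds. Let $H$ be a $d$-degenerate graph with a proper coloring $\chi:V(H)\to[q]$. Suppose that
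\begin{enumerate}
\item for every $i$, at most $|V_i|/C_0$ vertices $v$ of $H$ satisfy $V_{\chi(v)}=V_i$;
\item either the frame is complete, or $\Delta(H)\le p^{d+\epsilon}\min_i|V_i|/C_0$.
\end{enumerate}
Then $F$ contains a copy of $H$.
\end{theorem}
\begin{proof}
Fix anchors as in Lemma~\ref{anchors}. Note that $|H|\le N$, and apply Lemma~\ref{order} with $D=\Theta^5$. Give type $1$ to the vertices of $S$ and type $0$ to the others. For a vertex $v$ of type $\tau$, write $V_v=V_{\chi(v)}$ and $\omega_v=\omega_{\chi(v)}^\tau$, and let $T_v$ be the tuple of its earlier neighbors, in increasing order. The colors and types of $v$ and $T_v$, together with the graph $H[T_v]$, form a pattern $P_v$. Call $v$ \textit{ordinary} if $v\notin S$ and $|T_v|\le d$, and \textit{special} otherwise. There are $O(N/\Theta^5)$ special vertices.

We build an embedding $\varphi$ by a random process, one vertex at a time in the given order. When the process reaches $v$, put
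\[
\kappa_v(y)=\omega_v(y)f(\varphi(T_v),y)\quad(y\in V_v)\qquad\text{and}\qquad\lambda_v=\lambda_{P_v}(\varphi(T_v)).
\]
The support of $\kappa_v$ is the \textit{candidate set} of $v$. On this set $\kappa_v$ is constant and at most $\Theta$. The \textit{mass} of a set $X$ is $\E_{y\in V_v}\kappa_v(y)\one_X(y)$, and the total mass is denoted by $\bar\kappa_v$. The image $\varphi(v)$ will always be an unused candidate which is not an anchor. Hence $\varphi$ is injective and maps edges of $H$ to edges of $F$. Moreover, $\varphi(T_v)$ is admissible, so that
\begin{equation}\label{range}
1/\Theta\le\lambda_v\le2.
\end{equation}

If $v\in S$, then $\bar\kappa_v=\lambda_v$. For other vertices, $\lambda_v$ is only the value that the model $W$ predicts for $\bar\kappa_v$, and we must keep this prediction accurate. We do so by looking ahead, as is usual in greedy embeddings (see e.g.\ \cite{FS1}). Both $\bar\kappa_v$ and $\lambda_v$ are defined for arbitrary images of $T_v$. At any time after $S$ has been embedded, define the \textit{error} of $v\notin S$ to be the average of $|\bar\kappa_v-\lambda_v|$ when each unembedded $u\in T_v$ is given an independent uniform image in $V_u$. When $u\notin S$ is about to be embedded, call $y\in V_u$ \textit{dangerous} if setting $\varphi(u)=y$ would make the error of some later neighbor of $u$ more than $\Theta^9$ times its present value. A vertex is \textit{forbidden} if it is dangerous, an anchor, or the image of a special vertex. The process never chooses a forbidden vertex.

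\begin{claim}\label{clm1}
When the process reaches $v$, we have $\bar\kappa_v\ge\lambda_v/2$, and the forbidden vertices have mass $O(\Theta^{-3})$.
\end{claim}
\begin{proof}
A vertex outside $S$ has at most $\Theta^5$ neighbors, so by Markov's inequality the dangerous vertices have density at most $\Theta^{-4}$ in $V_v$. Since $|V_v|\ge N/\Theta$, the other forbidden vertices have density $O(\Theta^{-4})$. This proves the second assertion.

For the first, let $v\notin S$ and consider the time when $S$ has just been embedded. We pass from $\bar\kappa_v$ to $\lambda_v$ by replacing $f$ by $w$ for one vertex $u\in T_v\setminus S$ at a time. If $x$ is the image of $u$ and the other images are fixed, the change is $\E_y(f(x,y)-w(x,y))h(y)$ for some function $0\le h\le\Theta$. Splitting $V_u$ according to the sign of the change and using (F2), we see that its absolute value averages to at most $2\Theta N^{-1/20}$. So the error of $v$ is at most $2k\Theta N^{-1/20}$ at this time. Afterwards it changes at most $k$ times. Hence, when $v$ is reached,
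\[
|\bar\kappa_v-\lambda_v|\le2k\Theta^{9k+1}N^{-1/20}\le1/(2\Theta),
\]
because $N^{1/20}=\Theta^{10s}$ and $s\ge3k$. The claim follows from \eqref{range}.
\end{proof}

Next we set aside room for the vertices with few candidates. Let $J=\lceil\log_2\Theta\rceil$. We choose disjoint subsets $R_0$ and $R_{j,l}$ of $V$, where $j\in[J]$ and $l\in[s]$. Independently for each vertex, put it in $R_0$ with probability $1/2$, in $R_{j,l}$ with probability $2^{-j}/(2s)$, and in none of them with the remaining probability. There are $O(N^k)$ possible candidate sets. By Claim~\ref{clm1} and \eqref{range}, those which can occur have at least $N/(2\Theta^3)$ vertices. So, by Theorem~\ref{hoeffding}, we may fix the subsets before the process starts in such a way that each of them contains at least half of its expected share of every possible candidate set of that size. Put
\[
\eta_j=4^{-j}/(32s),
\]
and note that $\eta_j\ge1/(128s\Theta^2)$ for $j\le J$. Let $X_{j,l}$ be the set of vertices of $R_{j,l}$ that have been used so far. The process treats a vertex $v$ as follows.
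\begin{itemize}
\item If $v$ is special, choose $\varphi(v)$ uniformly from the candidates in $R_0$ that are not forbidden. These are unused, since only special vertices are embedded in $R_0$.
\item If $v$ is ordinary, its \textit{scale} is the least $j\ge1$ with $\lambda_v\ge2^{-j}$. By \eqref{range}, we have $j\le J$ and $\lambda_v\le4\cdot2^{-j}$. Say that $R_{j,l}$ is \textit{crowded} for $v$ if
\[
\E_{y\in V_v}\,\one_{X_{j,l}}(y)\,g(\varphi(T_v),y)>2\eta_j.
\]
If $R_{j,1},\dots,R_{j,s}$ are all crowded, the process stops and fails. Otherwise take the least $l$ for which $R_{j,l}$ is not crowded, and choose $\varphi(v)$ uniformly from the candidates in $R_{j,l}$ that are neither used nor forbidden.
\end{itemize}

By Claim~\ref{clm1}, the set from which we choose has mass at least $\lambda_v/8-O(\Theta^{-3})\ge\lambda_v/16$ in the first case. In the second case, $R_{j,l}$ has mass at least $4\eta_j$. Its used part has mass at most $2\eta_j$, because $\kappa_v\le g(\varphi(T_v),\cdot)$. So the set from which we choose has mass at least $\eta_j$. In both cases the mass is at least $\lambda_v^2/C_2$, where $C_2=512s$. Thus the choice is possible, and given any history of the process up to $v$,
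\begin{equation}\label{spread}
\PP\big(\varphi(v)=y\mid\text{history}\big)\le\frac{C_2\,\kappa_v(y)}{\lambda_v^2\,|V_v|}\le\frac{C_2\Theta^3}{|V_v|}.
\end{equation}

Let $M_v$ be the expectation of the random variable which equals $\lambda_v^{-s}$ if the process reaches $v$, and $0$ otherwise. The point of the next claim is that its bound does not involve $p$.

\begin{claim}\label{clm2}
There is a constant $C_3$, independent of $C_0$, such that $M_v\le C_3$ for every $v$.
\end{claim}
\begin{proof}
Let $T_v=(u_1,\dots,u_m)$ and $P=P_v$. Put $h_m(x)=\lambda_P(x)^{-2s}$ if $x$ is admissible, and $h_m(x)=0$ otherwise. For $a=m,\dots,1$, define
\begin{align*}
h_a'(x_1,\dots,x_a)&=h_a(x_1,\dots,x_a)\,\omega_{u_a}(x_a)\prod_{b<a,\ u_bu_a\in E(H)}g(x_b,x_a),\\
h_{a-1}(x_1,\dots,x_{a-1})&=\E_{x_a\in V_{u_a}}\,h'_a(x_1,\dots,x_a).
\end{align*}
All these functions are at most $\Theta^{2s+k}\le\Theta^{3s}$. Since $t\ge2s$, Lemma~\ref{anchors} gives $h_0\le2^tC_1$. Put $Z_0=h_0$. For $a\in[m]$, let
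\[
Z_a=h_a(\varphi(u_1),\dots,\varphi(u_a))\prod_{b\le a}\lambda_{u_b}^2
\]
if $u_a$ gets embedded, and $Z_a=0$ otherwise. We show by induction on $a$ that $\E Z_a=O(1)$.

Let $Q=T_{u_a}\setminus T_v$, and fix a history which reaches $u_a$. By \eqref{spread} and $f\le g$,
\[
\E(Z_a\mid\text{history})\le C_2\prod_{b<a}\lambda_{u_b}^2\cdot\E_{y\in V_{u_a}}\,h_a'(\varphi(u_1),\dots,\varphi(u_{a-1}),y)\,g(\varphi(Q),y).
\]
The last average is at most $2\Theta^{3s}$ by (F1). Let $\mathcal B$ be the event that $u_a$ is reached and this average exceeds $h_{a-1}(\varphi(u_1),\dots,\varphi(u_{a-1}))+1$. Then
\begin{equation}\label{step}
\E Z_a\le C_2\Big(\E Z_{a-1}+4^k\big(1+2\Theta^{3s}\,\PP(\mathcal B)\big)\Big).
\end{equation}
To bound $\PP(\mathcal B)$, fix $x_1,\dots,x_{a-1}$ and apply Lemma~\ref{sampling} to the function $\Theta^{-3s}h_a'(x_1,\dots,x_{a-1},\cdot)$ with $\eta=\Theta^{-3s}$. If $u_1,\dots,u_{a-1}$ have these images and $\mathcal B$ holds, then $\varphi(Q)$ is heavy, so it meets a fixed set of $O(\Theta^{6s+1})$ vertices. Hence only a fraction $O(\Theta^{6s+2}/N)$ of all assignments of images to $\{u_1,\dots,u_{a-1}\}\cup Q$ is compatible with $\mathcal B$. This set has at most $2k$ vertices. By \eqref{spread}, the process produces each assignment with at most $(C_2\Theta^3)^{2k}$ times its uniform probability. Therefore
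\[
\Theta^{3s}\,\PP(\mathcal B)=O\big(\Theta^{9s+6k+2}/N\big)=o(1),
\]
and \eqref{step} completes the induction. So $\E Z_m\le C'$ for some constant $C'\ge1$.

If the process reaches $v$, then $Z_m=\lambda_v^{-2s}\prod_a\lambda_{u_a}^2$. Also $\prod_a\lambda_{u_a}^{-2}\le1+\sum_a\lambda_{u_a}^{-s}$, since $2m\le s$. By the Cauchy--Schwarz inequality,
\[
M_v^2\le C'\Big(1+\sum_{a=1}^mM_{u_a}\Big).
\]
Induction along the ordering now gives $M_v\le(k+1)C'$.
\end{proof}

It remains to show that the process succeeds with positive probability. By Claim~\ref{clm2}, Condition~1 and Markov's inequality, with probability at least $1/2$ we have, for every $i\in[q]$,
\begin{equation}\label{sum}
\sum_u\lambda_u^{-s}\le2qC_3|V_i|/C_0,
\end{equation}
where the sum is over the vertices $u$ with $V_u=V_i$ that the process reaches. Suppose that \eqref{sum} holds and that the process nevertheless fails at a vertex $v$, of scale $j$. Let $\alpha_l$ be the density of $X_{j,l}$ in $V_v$ at this time. Every vertex $u$ of scale $j$ has $\lambda_u^{-s}\ge4^{-s}2^{js}$. So, if $C_0$ is large enough, \eqref{sum} gives
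\begin{equation}\label{alpha}
\alpha_l\le\frac{2^{-js}}{32s}=2^{-j(s-2)}\eta_j\le\eta_j\qquad\text{for every }l\in[s].
\end{equation}

Let $l<s$, and let $u$ be a vertex that was embedded in $R_{j,l+1}\cap V_v$. Then $V_u=V_v$, and $R_{j,l}$ was crowded for $u$. The set $X_{j,l}$ only grows, so by \eqref{alpha} the set $\varphi(T_u)$ is heavy for $\eta=\eta_j$ and the indicator of the present set $X_{j,l}$. In a complete frame no set is heavy, and thus $\alpha_{l+1}=0$. Otherwise, apply Lemma~\ref{sampling} with $m=d$ for each of the at most $q$ possible values of $\chi(u)$. We obtain a set of at most $4dqp^{-d}\eta_j^{-2}\alpha_l$ vertices which meets $\varphi(T_u)$ for all such $u$. Each vertex lies in at most $\Delta(H)$ of the sets $\varphi(T_u)$. Hence, by Condition~2, in both cases
\begin{equation}\label{decay}
\alpha_{l+1}\le\frac{4dq\,p^{\epsilon}}{C_0\,\eta_j^2}\,\alpha_l\le16^jp^\epsilon\alpha_l,
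\end{equation}
provided that $C_0\ge4dq(32s)^2$.

If $2^j\le p^{-\epsilon/8}$, then \eqref{decay} gives $\alpha_s\le p^{(s-1)\epsilon/2}\eta_j$. If $2^j>p^{-\epsilon/8}$, then \eqref{alpha} gives $\alpha_s\le p^{(s-2)\epsilon/8}\eta_j$. Since $s-2\ge8d/\epsilon$, either way $\alpha_s\le p^d\eta_j$. But $g(\varphi(T_v),y)\le p^{-d}$ for all $y$, so $R_{j,s}$ is not crowded for $v$. This contradiction shows that the process succeeds whenever \eqref{sum} holds, and the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multicolor size-Ramsey number of degenerate graphs}
In this section, we answer Question~\ref{Q}. We begin with the lower bound, which holds for all graphs. It uses the familiar coloring that separates the vertices of large degree from the rest (see e.g.\ \cite{Beck2}).

\begin{lemma}\label{lower}
For every graph $H$ and every $r\ge2$, we have $\hat R(H,r)\ge\mu(H)^2/2$.
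\end{lemma}
\begin{proof}
Let $G$ have fewer than $\mu(H)^2/2$ edges, and let $U$ be its set of vertices of degree at least $\Delta(H)$. Then $|U|\le2e(G)/\Delta(H)<\mu(H)$. Color an edge blue if exactly one of its ends lies in $U$, and red otherwise. A vertex of $U$ has red degree less than $|U|$, and any other vertex has degree less than $\Delta(H)$. So there is no red copy of $H$. A blue copy would give a proper $2$-coloring of $H$ with a class of size at most $|U|<\beta(H)$, which is impossible.
\end{proof}

For the upper bound, we first apply Theorem~\ref{embed} to random graphs. Besides the Ramsey property, the proof gives a density statement.

\begin{theorem}\label{random}
For all integers $d\ge1$, $r\ge2$ and all $0<\epsilon,\gamma\le1$, there are an integer $C$ and a number $c>0$ for which the following holds. Let $n^{-c}\le p\le1$, and let $\mathcal H$ be the family of $d$-degenerate graphs on $n$ vertices with maximum degree at most $p^{d+\epsilon}n$. Then whp $G=G(Cn,p)$ has the following properties.
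\begin{enumerate}
\item In every $r$-edge coloring of $G$, some color class contains every member of $\mathcal H$.
\item For $2\le q\le d+1$, every subgraph of $G$ with at least $\big(1-\frac1{q-1}+\gamma\big)e(G)$ edges contains every $q$-colorable member of $\mathcal H$. In particular, $G\longrightarrow_\gamma H$ for every bipartite $H\in\mathcal H$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N=Cn$ and $c=1/(200sK)$, where $s$ and $K$ are given by \eqref{constants} with $q=d+1$. Then $p^{-K}\le\Theta\le N^{1/100}$, and the same is true for the smaller values of $q$. So we may assume that $G$ has the properties in Lemma~\ref{model}. Let $V_1=\dots=V_q=V(G)$. Then (F1) holds, and (F2) holds for every color class $F=F_\ell$ and its model $W=W_\ell$.

For Property~1, let $q=d+1$. Every set of $R(K_{2qt},r)$ vertices contains a copy of $K_{2qt}$ in one of $W_1,\dots,W_r$. By averaging, some $W_\ell$ contains at least $\rho N^{2qt}$ copies of $K_{2qt}$, where $\rho>0$ depends only on $q$, $t$ and $r$. This gives (F3).

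For Property~2, take the given subgraph $F$ as one color class. By (F1) and (F2), its model $W$ has edge density at least $1-\frac1{q-1}+\frac\gamma2$. By the supersaturation theorem of Erd\H{o}s and Simonovits \cite{ES}, a large graph of this density contains at least $\rho N^{2qt}$ copies of the complete $q$-partite graph with parts of size $2t$, where $\rho>0$ depends only on $q$, $t$ and $\gamma$. This again gives (F3).

In both cases we have a frame in which $\rho$ does not depend on $C$. If $C$ is at least each of the corresponding constants $C_0$, then Theorem~\ref{embed} applies to every $q$-colorable member of $\mathcal H$.
\end{proof}

We are now in a position to prove our main result.

\begin{theorem}\label{main}
For all integers $d\ge1$ and $r\ge2$ there are $C,c>0$ such that every $d$-degenerate graph $H$ on $n$ vertices satisfies
\[
\frac12\,\mu(H)^2\le\hat R(H,r)\le Cn^2\left(\frac{\mu(H)}{n}\right)^c.
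\]
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lower}. For the upper bound, since $\mu(H)\ge1$, we may assume that $n$ is large. We consider two cases.

\medskip\noindent
\textbf{Case 1.} $\mu(H)=\Delta(H)$.

Apply Theorem~\ref{random} with $\epsilon=\gamma=1$ to obtain $C'$ and $c'$, where we may assume that $c'\le1/(d+1)$. Let $p=(\Delta(H)/n)^{c'}$. Then $p\ge n^{-c'}$ and $\Delta(H)\le p^{d+1}n$. So whp $G(C'n,p)\longrightarrow(H)_r$, and whp this graph has at most $p(C'n)^2$ edges.

\medskip\noindent
\textbf{Case 2.} $\mu(H)=\beta(H)$.

Use the constants \eqref{constants} with $q=2$ and $\epsilon=1$, and let $C_0$ be an integer for which Theorem~\ref{embed} holds with $\rho=r^{-4t^2}$. Put $N=2C_0n$, and let $G$ be the complete bipartite graph with parts $V_1$ and $V_2$, where
\[
|V_1|=\max\{C_0\beta(H),\lceil N/\Theta\rceil\}\qquad\text{and}\qquad|V_2|=C_0n.
\]
Given an $r$-edge coloring of $G$, let $F=W$ be a largest color class, and let $p=1$. Then (F1) and (F2) are trivial. Since $F$ has density at least $1/r$ between $V_1$ and $V_2$, two applications of Jensen's inequality give (F3). So we have a complete frame. Apply Theorem~\ref{embed} with a proper $2$-coloring of $H$ whose first class has size $\beta(H)$. We find that $G\longrightarrow(H)_r$, and
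\[
e(G)=O\big(n\beta(H)+n^{2-1/(200s)}\big)=O\Big(n^2\big(\beta(H)/n\big)^{1/(200s)}\Big).
\]
This completes the proof.
\end{proof}

\begin{corollary}
Let $r\ge2$, and let $(H_n)$ be a sequence of graphs of bounded degeneracy. Then $(H_n)$ is an o-sequence for $r$ colors if and only if $\mu(H_n)=o(|H_n|)$.
\end{corollary}
\begin{proof}
Clearly $R(H_n,r)\ge|H_n|$, and Theorem~\ref{random} with $p=1$ gives $R(H_n,r)=O(|H_n|)$. So $(H_n)$ is an o-sequence exactly when $\hat R(H_n,r)=o(|H_n|^2)$. By Theorem~\ref{main}, this is equivalent to $\mu(H_n)=o(|H_n|)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\small
\bibitem{AB} P. Allen and J. B\"ottcher, Partition universality for graphs of bounded degeneracy and degree, arXiv:2211.15819.
\bibitem{Beck1} J. Beck, On size Ramsey number of paths, trees, and circuits. I, \textit{J. Graph Theory} 7 (1983), 115--129.
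\bibitem{Beck2} J. Beck, On size Ramsey number of paths, trees and circuits. II, in \textit{Mathematics of Ramsey Theory}, Springer, 1990, 34--45.
\bibitem{BDS} D. Brada\v{c}, N. Dragani\'c and B. Sudakov, Effective bounds for induced size-Ramsey numbers of cycles, \textit{Combinatorica} 44 (2024).
\bibitem{BE} S. A. Burr and P. Erd\H{o}s, On the magnitude of generalized Ramsey numbers for graphs, in \textit{Infinite and Finite Sets I}, North-Holland, 1975, 215--240.
\bibitem{CDMM} M. Campos, G. Dahia, J. P. Marciano and G. O. Mota, Size-Ramsey for bounded-degree graphs via containers, arXiv:2612.15401.
\bibitem{CL} W. Chen and Q. Lin, Ramsey numbers of degenerate graphs: a single-exponential bound, arXiv:2612.04043.
\bibitem{CG} D. Conlon and W. T. Gowers, Combinatorial theorems in sparse random sets, \textit{Ann. of Math.} 184 (2016), 367--454.
\bibitem{Del} D. Dellamonica Jr., The size-Ramsey number of trees, \textit{Random Structures Algorithms} 40 (2012), 49--73.
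\bibitem{DS} N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.
\bibitem{EFRS} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, The size Ramsey number, \textit{Period. Math. Hungar.} 9 (1978), 145--161.
\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Supersaturated graphs and hypergraphs, \textit{Combinatorica} 3 (1983), 181--192.
\bibitem{FS1} J. Fox and B. Sudakov, Density theorems for bipartite graphs and related Ramsey-type results, \textit{Combinatorica} 29 (2009), 153--196.
\bibitem{FS2} J. Fox and B. Sudakov, Two remarks on the Burr--Erd\H{o}s conjecture, \textit{European J. Combin.} 30 (2009), 1630--1645.
\bibitem{Gow} W. T. Gowers, Decompositions, approximate structure, transference, and the Hahn--Banach theorem, \textit{Bull. London Math. Soc.} 42 (2010), 573--606.
\bibitem{HKL} P. E. Haxell, Y. Kohayakawa and T. \L uczak, The induced size-Ramsey number of cycles, \textit{Combin. Probab. Comput.} 4 (1995), 217--239.
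\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \textit{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{JM} R. Javadi and M. Miralaei, Multicolor size-Ramsey number of cycles, arXiv preprint, 2021.
\bibitem{KRSS} Y. Kohayakawa, V. R\"odl, M. Schacht and E. Szemer\'edi, Sparse partition universal graphs for graphs of bounded degree, \textit{Adv. Math.} 226 (2011), 5041--5065.
\bibitem{KS} A. Kostochka and B. Sudakov, On Ramsey numbers of sparse graphs, \textit{Combin. Probab. Comput.} 12 (2003), 627--641.
\bibitem{Lee} C. Lee, Ramsey numbers of degenerate graphs, \textit{Ann. of Math.} 185 (2017), 791--829.
\bibitem{RTTV} O. Reingold, L. Trevisan, M. Tulsiani and S. Vadhan, Dense subsets of pseudorandom sets, in \textit{Proc. 49th FOCS}, 2008, 76--85.
\bibitem{RS} V. R\"odl and E. Szemer\'edi, On size Ramsey numbers of graphs with bounded degree, \textit{Combinatorica} 20 (2000), 257--262.
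\bibitem{WW} L. Wang and X. Wang, The multicolour size-Ramsey number of an even cycle, arXiv:2608.30481.
\end{thebibliography}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Lemma~\ref{model}}\label{app}
For a fixed set $X$, the random variables $g(X,y)$ with $y\notin X$ are independent, have mean $1$ and lie in $[0,N^{1/100}]$. So Property~1 follows from Theorem~\ref{hoeffding} and a union bound over the $O(N^K)$ sets $X$.

For Property~2, we work with functions on the unordered pairs of distinct vertices, and we write $\langle\cdot,\cdot\rangle$ for the average of the product of two such functions. For $X,Y\subseteq V$, put
\[
\psi_{X,Y}(xy)=\tfrac12\big(\one_X(x)\one_Y(y)+\one_X(y)\one_Y(x)\big).
\]
A \textit{test} is an $r$-tuple $\psi=(\psi_1,\dots,\psi_r)$ in which one entry has the form $\pm\psi_{X,Y}$ and the others are zero. There are at most $2r4^N$ tests. Let $\eta=N^{-1/20}/3$.

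\begin{claim}\label{clm3}
Whp, every convex combination $\psi$ of tests satisfies $\langle g-1,\max_\ell\psi_\ell\rangle\le2\eta$.
\end{claim}
\begin{proof}
Let $m=\lceil N^{1/2}\rceil$, and let $\psi'$ be an average of $m$ tests. The function $\max_\ell\psi'_\ell$ takes its values in $[-1,1]$. By Theorem~\ref{hoeffding}, the probability that $\langle g-1,\max_\ell\psi'_\ell\rangle>\eta$ is at most
\[
2\exp\Big(-2\eta^2p^2\binom N2\Big)\le\exp(-N^{7/4}).
\]
There are $\exp(O(N^{3/2}))$ such averages, so whp this happens for none of them.

Now let $\psi$ be any convex combination of tests. Sample $m$ tests independently according to its coefficients, and let $\psi'$ be their average. By Theorem~\ref{hoeffding}, with positive probability $|\psi'_\ell-\psi_\ell|\le N^{-1/5}$ at every pair and for every $\ell$. Since $|g-1|\le1/p$, we get $\langle g-1,\max_\ell\psi_\ell\rangle\le\eta+N^{-1/5}/p\le2\eta$.
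\end{proof}

Assume that $G$ satisfies Claim~\ref{clm3}. Take any $r$-edge coloring of $G$, and put $f_\ell=\one_{F_\ell}/p$, so that $\sum_\ell f_\ell=g$. A \textit{fractional coloring} is an $r$-tuple $u$ of nonnegative functions with $\sum_\ell u_\ell=1$. Given a convex combination $\psi$ of tests, let $u$ give each pair a color $\ell$ for which $\psi_\ell$ is largest. Then
\[
\sum_\ell\langle f_\ell-u_\ell,\psi_\ell\rangle\le\langle g-1,\max_\ell\psi_\ell\rangle\le2\eta.
\]
The left-hand side is affine in each of $u$ and $\psi$, and both range over compact convex sets. By the minimax theorem, a single fractional coloring $u$ makes it at most $2\eta$ for all tests $\psi$. In other words, $|\langle f_\ell-u_\ell,\psi_{X,Y}\rangle|\le2\eta$ for all $\ell$, $X$ and $Y$.

Finally, give each pair $xy$ the color $\ell$ with probability $u_\ell(xy)$, independently, and let $W_1,\dots,W_r$ be the color classes. By Theorem~\ref{hoeffding} and a union bound, with positive probability $|\langle u_\ell-\one_{W_\ell},\psi_{X,Y}\rangle|\le\eta$ for all $\ell$, $X$ and $Y$. The average in Property~2 equals $\frac{N-1}{N}\langle f_\ell-\one_{W_\ell},\psi_{X,Y}\rangle$, so its absolute value is at most $3\eta=N^{-1/20}$. This completes the proof of Lemma~\ref{model}.

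\end{document}
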